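\documentclass[secnumarabic,twocolumn,prl,amsfonts]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle#1|}}
\newcommand{\one}{\bm{1}}
\newcommand{\NOT}{\textsc{not}}
\newcommand{\CNOT}{controlled-\NOT}
\begin{document}
\title{NMR Quantum Computation without Entanglement: a Superpolynomial Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The power of quantum computers is commonly attributed to entanglement, yet the
weakly polarised states found in small NMR quantum computers are not entangled
\cite{Braunstein,Gurvits}. In his review of the field Jones \cite{Jones}
concluded that this appears to deny such devices any non-classical efficiency.
He also pointed out that a truly classical account would have to cover the
dynamics as well as the states, and that nobody had found one. Jozsa and Linden
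\cite{JozsaLinden} later asked whether a computation whose mixed state is
separable at every stage can always be simulated efficiently, and Aaronson
placed this among his ten challenges for the subject \cite{Aaronson}.

Here I show that the answer is no in the black box setting, where a function
$f$ is supplied as an $f$-\CNOT\ gate
\begin{equation}
\ket{z}\ket{y}\longrightarrow\ket{z}\ket{y\oplus f(z)}.
\end{equation}
The computation needs only what an ideal NMR experiment provides. It starts from
thermal equilibrium, it is unitary throughout, no qubit is reset or discarded,
and the answer is the sign of the signal from one spin.

\subsection{The main result}
I write $X$, $Y$, $Z$ for the Pauli matrices. The thermal state of $N$ spins
with polarisations $\epsilon_q$ is
\begin{equation}\label{eq:thermal}
\rho=\bigotimes_{q=0}^{N-1}\frac{\one+\epsilon_qZ_q}{2},
\end{equation}
and a state is \emph{fully separable} if it is a mixture of tensor products of
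one qubit states.

\medskip\noindent\textbf{Theorem.}
\emph{Let $d\ge1$ and $\ell\ge32$ be integers, and put $m=2^\ell$ and
$N=d(m+1)+3$. There is an explicit class of binary functions $f$ on $d(m+1)$
bits, each with an answer $v\in\{0,1\}$, and a unitary circuit on $N$ spins,
with the following properties.}

\smallskip
(A) \emph{The circuit has $4^d$ $f$-\CNOT\ gates and $O(4^dm^2)$ fixed one and
two qubit gates. Applied to the state (\ref{eq:thermal}), it leaves spin $0$
with polarisation $(-1)^v\epsilon_0$.}

\smallskip
(B) \emph{If $\sum_q|\epsilon_q|\le4^{-d-7}$, then for every $f$ in the class
the state is fully separable after every gate. It is also fully separable at
every instant during the gates, when the $f$-\CNOT\ is built as in Section
\ref{sec:box}.}

\smallskip
(C) \emph{A classical probabilistic algorithm which finds $v$ with probability
at least $2/3$, for every $f$ in the class, must evaluate $f$ at least
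$\frac13(\ell/3)^d$ times in the worst case.}

\medskip
To see what this means, take $\ell=d$ and give every spin the polarisation
$\epsilon=4^{-d-7}/N$, which is at least $4^{-7}N^{-3}$. Measuring spin $0$ in
an ensemble of $O(\epsilon^{-2})$ molecules gives $v$ with high probability.
The whole ensemble is fully separable, and uses $O(N^8)$ evaluations of $f$ and
$O(N^{10})$ other gates. A classical computer needs
\begin{equation}\label{eq:gap}
N^{(1-o(1))\log_2\log_2N}
\end{equation}
evaluations, which exceeds every polynomial in $N$.

\subsection{Structure and scope}
Section \ref{sec:earlier} reviews earlier work and Section \ref{sec:problem}
defines the problem. Sections \ref{sec:algorithm}, \ref{sec:separable} and
\ref{sec:classical} prove (A), (B) and (C) in turn. An appendix restates the
result as an oracle separation. Gates are assumed to be perfect and to be
applied one at a time, with the remaining spins left idle. The only substantial
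result used without proof is Barrington's theorem \cite{Barrington}, which is
needed only for building the $f$-\CNOT\ from small gates.

\section{Computation without entanglement}\label{sec:earlier}

\subsection{Pure states}
For pure states the position is well understood. A circuit of small gates whose
state is always a product can be simulated efficiently \cite{JozsaLinden}. In
the black box setting the Bernstein--Vazirani algorithm \cite{BV} uses only
product states and replaces about $N$ evaluations by one \cite{Meyer,KMR}.

No pure product state algorithm can do better than this linear gain. Suppose
that we have a classical description of the state before an $f$-\CNOT\ gate.
Any chosen amplitude of the state after the gate can then be found with one
evaluation of $f$. One evaluation also locates a basis string whose new
amplitude is not zero. A product state is determined by its amplitudes at such
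a string and at the $N$ neighbouring strings, and at most $N-1$ of these
neighbours need a new value of $f$. Thus $N$ classical evaluations simulate
each quantum one.

\subsection{Mixed states}
This argument fails for a separable mixture, since a gate can entangle each
member of an ensemble while leaving the average separable. Schack and Caves
\cite{Schack} built a classical model for such dynamics, but its signal decays
exponentially with the number of gates.

Attempts to obtain a speedup from separable mixtures have mostly used
pseudo-pure states. Linden and Popescu \cite{LindenPopescu} showed that, for
algorithms such as Shor's, keeping these states separable destroys the
exponential gain. Biham \emph{et al.} \cite{Biham} found that one evaluation on
a separable pseudo-pure state can give more information than one classical
evaluation, although the amount is exponentially small.

The alternative is to compute with a single polarised spin, as proposed by
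Knill and Laflamme \cite{KL}. This model gives exponential black box speedups
when entanglement is permitted (see, for example, \cite{ZhangShao}), but its
states are not in general fully separable \cite{Datta}. Yoganathan and Cade
\cite{YC} argued that it becomes classically simulable when the control qubit
is pure and entanglement is forbidden. Mansell \cite{Mansell} has recently
presented a counterexample which reopens that case. I know of no published
superpolynomial separation, with bounded error, for a unitary computation which
remains fully separable.

\section{A recursive problem}\label{sec:problem}
The problem is a variant of recursive Fourier sampling, due to Bernstein and
Vazirani \cite{BV}. Their algorithm entangles large registers. The variant
below is designed so that only one qubit at each level of the recursion carries
a coherence which matters to the deeper levels.

\subsection{A binary matrix}
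Label $m=2^\ell$ qubits by the strings $i\in\{0,1\}^\ell$, and define the
$m\times m$ matrix
\begin{equation}
M_{ij}=\delta_{ij}\oplus(i\cdot j),
\end{equation}
with all arithmetic modulo two. Clearly $M$ is symmetric. It is also
invertible. To see this write $M=\one+LL^T$, where the rows of $L$ are the
labels $i$. Every entry of $L^TL$ is $2^{\ell-1}$ or $2^{\ell-2}$, and so
vanishes modulo two. Hence $M^2=\one$.

\subsection{The promise}
The input to $f$ consists of $d$ registers, $z=(z_1,\dots,z_d)$. Each register
$z_r=(b_r,x_r)$ holds one \emph{address} bit $b_r$ and a string $x_r$ of $m$
\emph{data} bits. The sequences $u=(z_1,\dots,z_r)$ with $0\le r\le d$ form a
tree, whose root is the empty sequence and whose leaves are the inputs to $f$.

Every node $u$ has a value $v(u)\in\{0,1\}$, and the value of a leaf $z$ is
$f(z)$. It is promised that every other node has a hidden pair of labels
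$(i_0,i_1)$, which fixes its own value and those of its children:
\begin{equation}\label{eq:promise}
v(u)=M_{i_0i_1},\qquad v\bigl(u,(b,x)\bigr)=(Mx)_{i_b}.
\end{equation}
The answer $v$ is the value of the root. Since $M$ is invertible, the values of
the children determine the hidden pair, and so $f$ determines $v$. Functions
obeying the promise exist for both answers, as the hidden pairs can be chosen
from the root downwards.

\subsection{A classical solution}
As $x$ varies, $(Mx)_i$ runs through every binary function of $i$. A child
therefore answers one arbitrary yes or no question about one of the two hidden
labels. We can learn $i_0$ from $\ell$ children and then obtain $M_{i_0i_1}$
from one more, so $(\ell+1)^d$ evaluations of $f$ suffice. Part (C) says that
the factor $\ell+1$ cannot be reduced below $\ell/3$.

\section{The quantum algorithm}\label{sec:algorithm}
The computer consists of the $d$ registers, the \emph{target} qubit of the
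$f$-\CNOT\ (spin $0$), and two \emph{work} qubits. The algorithm is a nested
group commutator. The use of commutators to compute with uninitialised
registers goes back to Barrington \cite{Barrington} and to Ben-Or and Cleve
\cite{BenOr}, and was brought to highly mixed states by Ambainis, Schulman and
Vazirani \cite{ASV}.

\subsection{One level}
On the data qubits of one register define
\begin{align}
K_i\ket{x}&=(-1)^{(Mx)_i}\ket{x},\\
C\ket{x}&=2^{-m/2}\sum_y(-1)^{y\cdot Mx}\ket{y}.
\end{align}
Each $K_i$ is a product of $Z$ operators. The gate $C$ is the linear map
$x\mapsto Mx$, which takes $O(m^2)$ \CNOT\ gates by Gaussian elimination,
followed by a Hadamard gate on every data qubit. It is real, symmetric and
unitary, so $C^2=\one$. Directly from the definitions,
\begin{equation}\label{eq:KX}
CK_iC=X_i,\qquad K_iX_j=(-1)^{M_{ij}}X_jK_i.
\end{equation}
Let $B$ denote $C$ together with a \NOT\ gate on the address qubit, so that
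$B^2=\one$.

Now consider a node with hidden pair $(i_0,i_1)$. By the promise, the operator
which marks each of its children with the sign of that child's value is
\begin{equation}
T=\ket0\bra0\otimes K_{i_0}+\ket1\bra1\otimes K_{i_1}.
\end{equation}
Equation \ref{eq:KX} gives
\begin{equation}
BTB=\ket0\bra0\otimes X_{i_1}+\ket1\bra1\otimes X_{i_0}.
\end{equation}
Thus $(BT)^aB^{-a}$ is diagonal in the address qubit. For address $b$, writing
$i=i_b$ and $j=i_{1-b}$, it acts on the data qubits as
\begin{equation}\label{eq:rounds}
\begin{array}{c|ccccc}
a&0&1&2&3&4\\\hline
&\one&X_j&X_jK_i&(-1)^{M_{ij}}K_i&(-1)^{M_{ij}}\one
\end{array}
\end{equation}
Two features of this table matter. Since $M$ is symmetric, four rounds return
the value of the node as a phase, whatever the state of the register.
Furthermore, no entry flips more than one qubit.

\subsection{The recursion}
Let $\mathcal V_d$ be the $f$-\CNOT\ gate, and let $B_r$ be $B$ acting on
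register $r$. Define $\mathcal V_{r-1}$ to consist of four \emph{rounds at
level $r$}, each of which is $\mathcal V_r$ followed by $B_r$. The algorithm
applies a preliminary Hadamard gate to every data qubit, and then runs
$\mathcal V_0$. It contains $4^d$ $f$-\CNOT\ gates and fewer than $2\cdot4^d$
gates $B_r$.

Every gate commutes with $X$ on the target, so the two target states
$\ket\pm=(\ket0\pm\ket1)/\sqrt2$ can be treated separately. With the target in
\ket{+} the $f$-\CNOT\ does nothing, and since $B^4=\one$ every $\mathcal V_r$
is the identity. With the target in \ket{-} the circuit $\mathcal V_r$ acts as
the diagonal operator
\begin{equation}
T_r\ket{z}=(-1)^{v(z_1,\dots,z_r)}\ket{z}.
\end{equation}
For $r=d$ this is the usual phase kickback. If it holds for some $r\ge1$, fix
$z_1,\dots,z_{r-1}$. Then $T_r$ acts on register $r$ as the operator $T$ for
this node, and the last column of equation \ref{eq:rounds} gives
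$(B_rT_r)^4=T_{r-1}$.

Hence $\mathcal V_0=\ket+\bra++(-1)^v\ket-\bra-$. This is a \NOT\ gate on the
target if $v=1$, and the identity if $v=0$, which proves (A).

\subsection{Inside the black box}\label{sec:box}
A black box could conceal entanglement which is created and removed within it.
To exclude this I now specify how the $f$-\CNOT\ may be built.

Barrington's theorem \cite{Barrington} concerns a function $f$ with a Boolean
formula of depth $D$, made from \NOT\ gates and two input \textsc{and} and
\textsc{or} gates. For any cyclic permutation $\sigma$ of five objects it
provides at most $4^D$ instructions, each of which reads one input bit and
applies one of two permutations of these objects. Their product is $\sigma$ if
$f(z)=1$ and the identity if $f(z)=0$.

A \NOT\ gate on the target is an even permutation of the eight basis states of
the target and work qubits, and so is a product of a fixed number of such
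5-cycles. Joining the corresponding programs gives the $f$-\CNOT\ exactly, for
any state of the work qubits. It uses $O(4^D)$ gates, each of which acts on
these three qubits under the control of one input qubit. Every $f$ has some
formula, so the construction always applies, although for a typical $f$ it is
very long.

I will use the word \emph{step} for one of these four qubit gates, or for one
of the Hadamard, \NOT\ and \CNOT\ gates in a $B_r$. A step may be carried out
by any unitary evolution of the qubits on which it acts.

\section{Separability}\label{sec:separable}
Bounds which apply to all states near the maximally mixed state
\cite{Braunstein,Gurvits} would require a polarisation exponentially small in
$N$. We need a bound which depends only on $d$, and this must use the structure
of the circuit.

\subsection{The cost of an operator}
Say that an operator $A$, not necessarily Hermitian, has \emph{cost at most
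$c$} if it can be written as a finite sum
\begin{equation}\label{eq:cost}
A=\sum_\alpha\lambda_\alpha E_\alpha,\qquad
|\lambda_\alpha|\le c,\qquad\sum_\alpha E_\alpha=\one,
\end{equation}
where each $E_\alpha$ is a tensor product of positive semidefinite one qubit
operators. The following rules hold.

\smallskip
(R1) If $A$ is Hermitian with cost at most $1$, then $\one+A$ is proportional
to a fully separable state. This is because
$\one+A=\sum_\alpha(1+\mathrm{Re}\,\lambda_\alpha)E_\alpha$.

\smallskip
(R2) A product of Pauli matrices, multiplied by any phase, has cost at most
$1$, as it has a product eigenbasis.

\smallskip
(R3) Cost bounds scale with the modulus of a scalar factor, multiply under
tensor products, and add under sums. For a sum of operators with bounds $c$ and
$c'$, combine the two families $E_\alpha$ with weights $c/(c+c')$ and
$c'/(c+c')$. In particular $\ket0\bra1$, $\ket1\bra0$ and $\ket s\bra{s'}$, for
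$s,s'\in\{+,-\}$, have cost at most $1$, since each is half a sum of two
operators covered by (R2).

\smallskip
(R4) If $y$ runs over the basis states of some qubits and every $A_y$ has cost
at most $c$, then so does $\sum_y\ket y\bra y\otimes A_y$. Just multiply the
family for $A_y$ by $\ket y\bra y$.

\smallskip
(R5) An operator of norm at most $1$ on $j$ qubits has cost at most $2^j$. The
squared moduli of its $4^j$ Pauli coefficients sum to at most $1$, so their
moduli sum to at most $2^j$.

\smallskip
(R6) If $A$ has cost at most $c$ and $g$ is a unitary on $j$ of the qubits,
then $gAg^\dagger$ has cost at most $4^jc$.

\smallskip
To prove (R6), write each non-zero $E_\alpha$ as $e_\alpha\otimes E'_\alpha$,
with $e_\alpha$ on the $j$ qubits, and put $t_\alpha=\mathrm{tr}\,e_\alpha$. By
(R5) we have
$ge_\alpha g^\dagger=t_\alpha\sum_\beta\nu_{\alpha\beta}e_{\alpha\beta}$, where
$|\nu_{\alpha\beta}|\le2^j$ and the $e_{\alpha\beta}$ are positive product
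operators with $\sum_\beta e_{\alpha\beta}=\one$. Then
\begin{equation}
gAg^\dagger=\sum_{\alpha\beta}2^j\lambda_\alpha\nu_{\alpha\beta}
\left[2^{-j}t_\alpha\,e_{\alpha\beta}\otimes E'_\alpha\right].
\end{equation}
A partial trace of $\sum_\alpha E_\alpha=\one$ gives
$\sum_\alpha t_\alpha E'_\alpha=2^j\one$, so the bracketed operators sum to
$\one$ as required.

\subsection{Layered operators}
Call an operator $A$ \emph{layered} on the first $j$ registers, with weights
$w_1,\dots,w_j$, if
\begin{equation}
A\,\ket{z}\ket\psi=\ket{z'}\,A_z\ket\psi
\end{equation}
for every basis state $z=(z_1,\dots,z_j)$ and every state \ket{\psi} of the
remaining qubits, where $z'$ has the following form. Each $z'_r$ is obtained
from $z_r$ by flipping at most $w_r$ data bits, and the choice of these bits
depends only on $z_1,\dots,z_{r-1}$ and $b_r$. The operators $A_z$ are
arbitrary, and will be called the \emph{blocks} of $A$.

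The map $z\mapsto z'$ is a bijection which preserves the address bits, and its
first $r$ input registers and first $r$ output registers determine one another.
It follows that a product of layered operators is layered, with the weights
adding and the blocks multiplying. The adjoint of a layered operator is also
layered, with the same weights and the adjoint blocks.

The useful fact is that if every block has cost at most $c$, then $A$ has cost
at most
\begin{equation}\label{eq:layered}
2^{w_1+\dots+w_j}\,c.
\end{equation}
The proof is by induction on $j$, the case $j=0$ being trivial. By (R4) we may
fix $b_1$. This fixes the set of flipped bits in the first register, of size
$w\le w_1$. Using (R4) again we may fix all the other bits of this register.
What remains is
\begin{equation}
\sum_{y\in\{0,1\}^w}\ket{\bar y}\bra y\otimes A^{(y)},
\end{equation}
where $\bar y$ is the complement of $y$ and each $A^{(y)}$ is layered on
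registers $2$ to $j$. There are $2^w$ terms and each $\ket{\bar y}\bra y$ has
cost at most $1$, so (R3) completes the induction.

\subsection{The propagator}
Consider a moment between two steps of $\mathcal V_0$. If it is not inside an
$f$-\CNOT\ gate, the propagator so far has the form
\begin{equation}\label{eq:U}
U=\ket+\bra+\otimes F+\ket-\bra-\otimes G,
\end{equation}
where $F$ and $G$ act on the registers. I will describe $W=GF^\dagger$ in two
cases, which between them cover all such moments.

\emph{Case 1: an $f$-\CNOT\ is about to begin.} Suppose that $a_r\le3$ rounds
have been completed at level $r$ in the current run of $\mathcal V_{r-1}$. Then
\begin{align}
G&=(B_dT_d)^{a_d}\cdots(B_1T_1)^{a_1},\\
F&=B_d^{a_d}\cdots B_1^{a_1}.
\end{align}
Now $B_r$ commutes with $B_{r'}$ and $T_{r'}$ for $r'<r$, because these act
only on earlier registers. Hence
\begin{equation}
W=Q_d\cdots Q_1,\qquad Q_r=(B_rT_r)^{a_r}B_r^{-a_r}.
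\end{equation}
The operator $Q_r$ is diagonal in the earlier registers and in $b_r$. Once
these are fixed it is an entry of equation \ref{eq:rounds}, which flips at most
one data bit. Thus $W$ is layered on all $d$ registers, with total weight at
most $d$ and blocks $\pm1$.

\emph{Case 2: a gate $B_k$ is in progress}, including the moments when it
begins and ends. Let $B'$ be the part already performed, and let $a_k$ count
the rounds at level $k$ before the present one. The same argument gives
\begin{equation}
W=\left(B'T_kQ_kB'^\dagger\right)Q_{k-1}\cdots Q_1.
\end{equation}
Let $\mathcal P$ be the set of operators on registers $k$ to $d$ which are
diagonal in the address qubits and which, for each setting of these qubits, are
a phase times a product of Pauli matrices. This set is closed under products
and adjoints. It is also preserved by conjugation with $B'$, since Hadamard,
\NOT\ and \CNOT\ gates map Pauli products to Pauli products, and only a \NOT\
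gate touches the address qubit. Its members have cost at most $1$ by (R2) and
(R4). For fixed $z_1,\dots,z_{k-1}$ the operator $T_kQ_k$ lies in $\mathcal P$.
Thus $W$ is layered on the first $k-1$ registers, with total weight at most
$k-1$ and blocks in $\mathcal P$.

\subsection{The thermal state}
The preliminary Hadamard gates act on a product state, and so create no
entanglement. After them the state is
\begin{equation}\label{eq:expand}
2^N\rho=\one+\sum_{S\ne\emptyset}\Bigl(\prod_{q\in S}\epsilon_q\Bigr)P_S,
\end{equation}
where $P_S$ applies $X$ to the data qubits in the set $S$ and $Z$ to the other
qubits in $S$. I claim that, between any two steps, the operator into which
$P_S$ has evolved has cost at most
\begin{equation}\label{eq:claim}
4^{d+2}\,2^{|S|}.
\end{equation}

Let $P$ be the part of $P_S$ on the registers, and put $P'=FPF^\dagger$. On
every register except the one with a gate in progress, $F$ acts as $\one$ or
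$B$. By equation \ref{eq:KX} it therefore leaves each factor $X_i$ unchanged or
turns it into the diagonal operator $K_i$, while a factor $Z$ on an address
qubit can only change sign. Hence $P'$ is layered on the same registers as $W$,
with total weight at most $|S|$. Its blocks are $\pm1$ in Case 1 and lie in
$\mathcal P$ in Case 2.

According to whether the target carries $\one$ or $Z$, equation \ref{eq:U}
takes $P_S$ to one of
\begin{align}
&\ket+\bra+\otimes P'+\ket-\bra-\otimes WP'W^\dagger,\label{eq:even}\\
&\ket-\bra+\otimes WP'+\ket+\bra-\otimes P'W^\dagger,\label{eq:odd}
\end{align}
multiplied by a Pauli product on the work qubits. In either expression there
are two terms, and each is layered with total weight at most $2d+|S|$.

In Case 2 the blocks of these terms have cost at most $1$. In Case 1 the blocks
are operators of norm at most $1$ on the target and work qubits. This remains
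true after any number of steps of the $f$-\CNOT\ which follows, because those
steps are diagonal in the registers and so merely multiply the blocks by
unitaries. By (R5) such blocks have cost at most $8$. Equation \ref{eq:layered}
now bounds the total cost by $2\cdot8\cdot2^{2d+|S|}$, which is the claim.

Part way through a step, the propagator differs from its value at the start of
that step by a unitary on at most four qubits. By (R6) this multiplies the
bound by at most $4^4$. Put $\eta=\sum_q|\epsilon_q|$ and sum over $S$ in
equation \ref{eq:expand}. At every instant the Hermitian operator
$2^N\rho-\one$ has cost at most
\begin{equation}
4^{d+6}\Bigl[\prod_q(1+2|\epsilon_q|)-1\Bigr]
\le4^{d+6}(e^{2\eta}-1)\le4^{d+7}\eta,
\end{equation}
where the last inequality holds for $\eta\le1/2$. This is at most $1$ when
$\eta\le4^{-d-7}$, and so (R1) proves (B).

If only the target is polarised, as in the model of Knill and Laflamme, then
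only equation \ref{eq:odd} occurs, with $P'=\one$. The total weight is then at
most $d$, and the same count shows that $|\epsilon_0|\le2^{-d-12}$ is enough.

\section{Limits to classical computation}\label{sec:classical}
To prove (C), fix the answer $v$ and choose $f$ at random from the root
downwards. At each node $u$ the hidden pair is drawn uniformly from those with
$M_{i_0i_1}=v(u)$. I will show that the responses to a classical algorithm can
be generated in a way which very rarely needs to know $v$. The procedure adapts
the conflict process of Gavinsky, Lee, Santha and Sanyal \cite{GLSS}, and
relies on the standard discrepancy bound for the inner product \cite{Chor}.

\subsection{Large rectangles}
The value of a child constrains only one of the two hidden labels. The pairs
consistent with any list of such values therefore form a rectangle $R$, that
is, a Cartesian product of two sets of labels. Call $R$ \emph{large} if
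$|R|\ge m^{3/2}$.

A question about one more child divides $R$ into two rectangles $R^0$ and
$R^1$, according to the reply. Let a subscript $s$ select the pairs with
$M_{i_0i_1}=s$, and put
\begin{equation}
r_a=\frac{|R^a|}{|R|},\qquad p_s(a)=\frac{|R^a_s|}{|R_s|}.
\end{equation}
Thus $p_s(a)$ is the probability of the reply $a$ when the node has value $s$.

The real matrix with entries $(-1)^{M_{ij}}$ is a Hadamard matrix with its
diagonal negated, so its norm is at most $\sqrt m+2\le2\sqrt m$. Its sum over
any rectangle $R'$ therefore has modulus at most $2\sqrt{m|R'|}$. Put
\begin{equation}
\delta_a=\frac{|R_0^a|-|R_1^a|}{|R|},\qquad\delta=\delta_0+\delta_1.
\end{equation}
If $R$ is large, then $|\delta_0|$, $|\delta_1|$ and $|\delta|$ are all at most
$2m^{-1/4}$. In particular neither $R_0$ nor $R_1$ is empty. Since
$p_0(0)=(r_0+\delta_0)/(1+\delta)$ and $p_1(0)=(r_0-\delta_0)/(1-\delta)$,
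\begin{equation}\label{eq:conflict}
|p_0(0)-p_1(0)|=\frac{2|r_1\delta_0-r_0\delta_1|}{1-\delta^2}
\le8m^{-1/4}\le\frac1\ell,
\end{equation}
where the last inequality uses $\ell\ge32$. Moreover $r_a$ is a weighted
average of $p_0(a)$ and $p_1(a)$, so
\begin{equation}\label{eq:min}
\min\{p_0(a),p_1(a)\}\le r_a.
\end{equation}

\subsection{Generating the function on demand}
Place a \emph{clerk} at every node other than the leaves. The clerk answers
requests for the values of its children, and records the rectangle $R$
consistent with its replies. At first it does not know its own value. It may
\emph{consult} once, by requesting this value from the clerk above; the clerk
at the root obtains $v$ from a referee. Each evaluation of $f$ by the algorithm
is a request to the clerk just above the corresponding leaf.

A clerk which knows its value $s$ replies $a$ with probability $p_s(a)$. A
clerk which has not yet consulted behaves as follows.

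\smallskip
(i) With probability $\min\{p_0(a),p_1(a)\}$ it replies $a$, for $a=0,1$. If
its new rectangle is no longer large, it then consults.

\smallskip
(ii) With the remaining probability, $|p_0(0)-p_1(0)|$, it consults, learns its
value $s$, and gives the unique reply $a$ for which $p_s(a)>p_{1-s}(a)$.

\smallskip
A clerk which has not consulted always holds a large rectangle, so these rules
are well defined.

For a fixed value $s$ the total probability of the reply $a$ is $p_s(a)$,
whatever has happened earlier. To those below it, therefore, the clerk is
indistinguishable from a hidden pair drawn in advance. We may replace the root
clerk by such a pair, which fixes the values of all its children. We may then
replace the clerks at the next level, and so on down the tree. Thus the
algorithm sees exactly the distribution of replies given by the random $f$.

\subsection{How often the answer is needed}
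Consider one clerk, and let $n$ be the expected number of requests it receives.
By equation \ref{eq:conflict} each request causes a consultation under rule
(ii) with conditional probability at most $1/\ell$. The total probability of
this event is at most $n/\ell$.

For rule (i), let $\Delta$ be the total increase in $\log_2(m^2/|R|)$ caused by
replies given under that rule. By equation \ref{eq:min} the conditional
expected contribution from one request is at most
\begin{equation}
\sum_ar_a\log_2(1/r_a)\le1,
\end{equation}
so the expectation of $\Delta$ is at most $n$. A consultation under rule (i)
requires $\Delta>\ell/2$, and by Markov's inequality has probability at most
$2n/\ell$. Altogether the clerk consults with probability at most $3n/\ell$.

The requests received by one level of clerks are just the consultations made by
the level below. Summing over each level in turn, we find that if the algorithm
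makes at most $h$ evaluations then the root consults with probability at most
$h(3/\ell)^d$. Until this happens the whole process is the same for $v=0$ and
$v=1$. Hence any output event $\mathcal E$ obeys
\begin{equation}\label{eq:signal}
\bigl|\Pr(\mathcal E\mid v=0)-\Pr(\mathcal E\mid v=1)\bigr|\le h(3/\ell)^d.
\end{equation}
An algorithm which is right with probability $2/3$ on every $f$ makes the left
hand side at least $1/3$, where $\mathcal E$ is the event that it outputs $1$.
This proves (C).

\section{Conclusions}
Separability does not make an NMR computation classical. A unitary circuit can
start from thermal equilibrium, remain fully separable at every instant, and
solve in polynomial time a black box problem which needs superpolynomial time
classically. For pure product states the corresponding gain is at most linear,
so the mixed nature of the state is essential.

The result also explains why attempts at a classical model have lost signal.
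Any model which handles an $f$-\CNOT\ gate by evaluating $f$ at polynomially
many points is subject to equation \ref{eq:signal}. For the circuits above with
$\ell=d$, its signal must be smaller than the quantum signal by more than any
polynomial factor, however its hidden variables are chosen. For the same
reason, no general efficient simulation of separable circuits can be proved by
an argument which remains valid in the presence of a black box.

Several limitations should be kept in mind. This is a black box result, and it
does not show that separable circuits are hard to simulate when all their small
gates are known. The gap in equation \ref{eq:gap} is superpolynomial but not
exponential, and the classical solution in Section \ref{sec:problem} shows that
this particular problem can give no more. The polarisation must fall as $d$
increases, so the case of a pure control qubit \cite{YC,Mansell} is not settled
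here. Finally, the molecules involved are far too large for any real
spectrometer. The theorem concerns what separable states can do in principle.

\appendix
\section{An oracle separation}
The theorem gives a single oracle relative to which fully separable computation
is stronger than classical probabilistic polynomial time (BPP). For each
$d\ge32$ let the oracle contain a function $f_d$ obeying the promise with
$\ell=d$. Let the language consist of the unary strings of length $2^d$ for
which $f_d$ has answer $1$. By (A) and (B) this language is decided with
bounded error, in polynomial time, by circuits which are fully separable on
every input, however the $f_d$ are chosen.

Now list all probabilistic oracle machines with polynomial time bounds, and
treat them in turn. For the current machine choose $d$ so large that $f_d$ has
not yet been fixed, and that the time bound on inputs of length $2^d$ is less
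than $\frac13(d/3)^d$. On the unary input of this length the machine can reach
only finitely many other functions in the oracle. Fix any of these which remain
undefined, in any way which obeys the promise. By (C) there is then a valid
$f_d$ for which the machine is right with probability less than $2/3$, and we
choose it. Later choices do not affect this run, and functions which are never
fixed may be given any valid values. Every machine thus fails on some input, so
the language is not in BPP relative to this oracle.

\begin{thebibliography}{99}
\bibitem{Braunstein} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden,
S. Popescu and R. Schack, Phys. Rev. Lett. \textbf{83}, 1054 (1999).
\bibitem{Gurvits} L. Gurvits and H. Barnum, Phys. Rev. A \textbf{72}, 032322
(2005).
\bibitem{Jones} J. A. Jones, \emph{NMR quantum computation},
arXiv:quant-ph/0009002 (2000).
\bibitem{JozsaLinden} R. Jozsa and N. Linden, Proc. R. Soc. Lond. A
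\textbf{459}, 2011 (2003).
\bibitem{Aaronson} S. Aaronson, \emph{Ten semi-grand challenges for quantum
computing theory}, scottaaronson.com/writings/qchallenge.html (2005).
\bibitem{Barrington} D. A. Barrington, J. Comput. Syst. Sci. \textbf{38}, 150
(1989).
\bibitem{BV} E. Bernstein and U. Vazirani, SIAM J. Comput. \textbf{26}, 1411
(1997).
\bibitem{Meyer} D. A. Meyer, Phys. Rev. Lett. \textbf{85}, 2014 (2000).
\bibitem{KMR} D. Kenigsberg, T. Mor and G. Ratsaby, \emph{Quantum advantage
without entanglement}, arXiv:quant-ph/0511272 (2005).
\bibitem{Schack} R. Schack and C. M. Caves, Phys. Rev. A \textbf{60}, 4354
(1999).
\bibitem{LindenPopescu} N. Linden and S. Popescu, Phys. Rev. Lett. \textbf{87},
047901 (2001).
\bibitem{Biham} E. Biham, G. Brassard, D. Kenigsberg and T. Mor, Theor. Comput.
Sci. \textbf{320}, 15 (2004).
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. Lett. \textbf{81}, 5672
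(1998).
\bibitem{ZhangShao} Y. Zhang and C. Shao, \emph{Exponential quantum-classical
query separations for cyclic Forrelation}, arXiv:2610.41694 (2026).
\bibitem{Datta} A. Datta, S. T. Flammia and C. M. Caves, Phys. Rev. A
\textbf{72}, 042316 (2005).
\bibitem{YC} M. Yoganathan and C. Cade, \emph{The one clean qubit model without
entanglement is classically simulable}, arXiv:1907.08224 (2019).
\bibitem{Mansell} C. W. Mansell, \emph{Reopening the one clean qubit case of a
semi-grand challenge}, arXiv:2611.05046 (2026).
\bibitem{BenOr} M. Ben-Or and R. Cleve, SIAM J. Comput. \textbf{21}, 54 (1992).
\bibitem{ASV} A. Ambainis, L. J. Schulman and U. Vazirani, J. ACM \textbf{53},
507 (2006).
\bibitem{GLSS} D. Gavinsky, T. Lee, M. Santha and S. Sanyal, \emph{A
composition theorem for randomized query complexity via max-conflict
complexity}, Proc. ICALP (2019).
\bibitem{Chor} B. Chor and O. Goldreich, SIAM J. Comput. \textbf{17}, 230
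(1988).
\end{thebibliography}
\end{document}
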